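\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}

\title{\large{\bf Level spacings, leptonic decays and\\
potential-independent bounds for heavy quarkonia}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $S$-wave masses of a quarkonium family impose a minimum
rate of decrease on its wave functions at the origin. The inequality has no
free parameter, is saturated by the linear potential, and holds for a class
containing the Cornell, logarithmic and concave confining power potentials
and their sums. For bottomonium it gives $|R_1(0)/R_2(0)|^2>1.43$ and
$|R_1(0)/R_3(0)|^2>1.75$, whereas Martin's theorem only says that the first
ratio exceeds one. This yields a version of the electronic width test of the
strong-coupling regime in which no potential has to be chosen. We obtain an
upper limit on the gluonic parameter $\epsilon_3$, and show that the reported
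one per cent agreement for $\Upsilon(2S)/\Upsilon(3S)$ is impossible for any
potential of the class that reproduces the $2S$, $3S$ and $4S$ masses.
\end{abstract}

\section{Introduction}

Since the discovery of the $\psi$ and $\Upsilon$ families, their masses and
leptonic widths have been two of the main sources of information on the force
between heavy quarks. The masses measure the energy levels, and the widths
measure the wave functions at the origin (WFOs). The two are related
semiclassically by formulas of the Fermi--Segr\`e type \cite{FS,QR}, which
come without a bound on their error.

Potential NRQCD (pNRQCD) has since put this picture on a systematic footing.
In its strong-coupling regime a leptonic width is the product of a squared
WFO and a factor containing a few universal gluonic correlators \cite{BEPSV}.
Domenech-Garret and Sanchis-Lozano \cite{DS} used this to ask which
$\Upsilon$ states belong to that regime. They compared the measured width
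ratios with the WFOs of three potentials and favoured the $\Upsilon(2S)$ and
$\Upsilon(3S)$, but not the $\Upsilon(1S)$. Their preferred potential
reproduces the $2S/3S$ ratio to $1\%$. However, the discrepancy in the $1S/3S$
ratio ranges from $12\%$ to $36\%$ as the potential is changed.

Later work has improved the ingredients. The widths have been reanalysed with
several potential models \cite{BCMV}, the WFOs have been renormalized with
the $1/m$ and $1/m^2$ potentials included \cite{Chung}, and the relevant
correlator has been computed on the lattice \cite{Lat}. Bootstrap methods now
give rigorous numerical bounds \cite{LM}. In all these studies the wave
functions refer to a specified potential.

Much less is available when only the shape of the potential is known. Martin
proved that $|R_1(0)|>|R_2(0)|$ for concave potentials \cite{Martin77,GM}.
For higher states there are semiclassical \cite{GR} and physical \cite{GS}
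arguments for the same ordering; see also the review \cite{Martin07}. None of
these results says how fast the WFOs must fall.

In this Letter we derive such a rate from the level spacings alone. The main
result is Eq.~(\ref{main}), which holds for any three $S$ levels. Its
consequences for bottomonium are collected in Table~1.

\section{Funnel potentials in pNRQCD}

We consider the leading-order Hamiltonian $\mathbf{p}^2/m_b+V(r)$. Its
$S$-wave levels are $E_1<E_2<\dots$, and the masses are $M_n=E_n+2m_b$. The
reduced wave functions $u_n=rR_n$ are normalized to one, and we write
\[ F_n=|R_n(0)|^2=u_n'(0)^2 . \]

Let $\mathcal C$ be the class of potentials with $V(\infty)=\infty$ whose
force can be written as
\begin{equation}\label{class}
V'(r)=\sigma+\int_0^\infty \tau\,w(\tau)\,e^{-\tau r}\,d\tau ,
\qquad \sigma\ge0 ,
\end{equation}
where the weight $w$ is either zero, or positive, nonincreasing and
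log-convex. These conditions are preserved under addition. Besides the linear
term, a potential in $\mathcal C$ may therefore contain any positive
combination of the following:
\begin{itemize}
\item Coulomb terms $-1/(r+a)$ with $a\ge0$, for which $w=e^{-a\tau}$.
\item Power laws $r^\nu/\nu$ with $-1<\nu<1$, and $\ln r$ for $\nu=0$, for
which $w\propto\tau^{-1-\nu}$.
\item A Coulomb term with a logarithmically running strength, such as
$w=1/\ln(e+\tau/\Lambda)$.
\end{itemize}
In particular, $\mathcal C$ contains the Cornell potential for all couplings.
It also accommodates the logarithmic $1/m_b$ potential predicted by effective
string theory \cite{PS} and used to fit lattice data \cite{LKW}.

The preferred potential of Ref.~\cite{DS} adds a term $-c'/r^2$, of order
$1/m_b$, to $\sigma r-c/r$. As it stands, this potential has no finite WFO,
because $R_n\sim r^\lambda$ with $\lambda(\lambda+1)=-m_bc'$ and $\lambda<0$.
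(The corresponding logarithmic divergence is treated in Ref.~\cite{Chung}.)
If it is regulated by $r\to r+a$, and $b=c'/c$, then
\[
-\frac{c}{r+a}-\frac{c'}{(r+a)^2}
=-\frac{c}{r+a-b}+\frac{c\,b^2}{(r+a)^2(r+a-b)} .
\]
The last term is formally of order $1/m_b^2$, an order neglected in
Ref.~\cite{DS}. Once it is dropped, the potential belongs to $\mathcal C$ for
every $a\ge b$, where $b=0.025\ \mathrm{GeV}^{-1}$ for the parameters of that
work. The unregulated term and screened potentials are not covered, and we do
not claim that the Buchm\"uller--Tye potential is.

\section{$\Upsilon$ leptonic decays}

Let $\Gamma_n$ be the electronic width of the $\Upsilon(nS)$. We test the
strong-coupling formula of Ref.~\cite{BEPSV} in the form used in
Ref.~\cite{DS},
\begin{equation}\label{test}
\frac{\Gamma_n}{\Gamma_r}=\frac{F_n}{F_r}\,(1+\delta_{nr})(1+\Delta_{nr}),
\qquad \delta_{nr}=K\,\frac{M_r-M_n}{m_b},
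\end{equation}
with
\begin{equation}\label{K}
K=\frac43\biggl[1+\frac{8\alpha_s(2m_b)}{3\pi}\biggr]
+\frac29\,\epsilon_3(2m_b) .
\end{equation}
Here $\epsilon_3$ is a moment of the chromoelectric correlator. The quantity
$\Delta_{nr}$ measures the mismatch with experiment, and it should be at most
of order $v^2\sim10\%$ if both states are strongly coupled. The potential
enters only through $F_n/F_r$. A lower bound on this ratio is thus an upper
bound on $\Delta_{nr}$ at given $\epsilon_3$, or on $\epsilon_3$ at given
$\Delta_{nr}$.

\section{Testing heavy quarkonium with its own spectrum}

Let $-\zeta_n$ be the $n$-th zero of the Airy function. For three levels
$j<k<l$ define
\[
x=\frac{F_j}{F_k},\qquad y=\frac{F_k}{F_l},\qquad
\rho=\frac{M_l-M_k}{M_k-M_j},\qquad
A=\frac{\zeta_l-\zeta_k}{\zeta_k-\zeta_j}.
\]
We shall prove the following statement.

\medskip\noindent
{\em For every potential in $\mathcal C$ and every quark mass, $x\ge1$,
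$y\ge1$ and
\begin{equation}\label{main}
\rho\,y\,(x-1)\ \ge\ y-1+\max\Bigl\{0,\ \ln\frac{x^{A}}{y}\Bigr\}.
\end{equation}
Moreover, $x$ and $P=F_j/F_l$ separately satisfy
\begin{equation}\label{xb}
\rho\ \ge\ \varphi_A(x)\equiv\frac{1-x^{-A}}{x-1},\qquad \varphi_A(1)\equiv A,
\end{equation}
\begin{equation}\label{Pb}
\rho P-A\ln P\ \ge\ A-(1+A)\ln\frac{1+A}{1+\rho}.
\end{equation}}

The function $\varphi_A$ is decreasing, since $1-x^{-A}$ is concave. Hence
(\ref{xb}) pushes $x$ above one by a definite amount whenever $\rho<A$. The
linear potential has $x=y=1$ and $\rho=A$, and gives equality in all three
relations. In particular, $A$ cannot be replaced in (\ref{xb}) by a larger
number.

The idea is to interpolate the $F_n$ by a function $F(E)$ and to follow
$\int dE/F(E)$ while the potential is displaced into a linear one.

\subsection{The hypervirial equation}

We absorb $m_b$ into $V$ and $E$, which leaves $x$, $y$ and $\rho$ unchanged.
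The case $w=0$ has just been settled. For the others it suffices to treat
{\em regular} potentials, for which $\sigma>0$ and $w$ is smooth on
$[0,\infty)$ and decays exponentially together with its derivatives.

To see this, take a smooth $\chi\ge0$ of unit integral supported in $[1,2]$,
and replace $\sigma$ and $w$ by
\[
\sigma+\varepsilon,\qquad
e^{-\varepsilon\tau}\int\chi(z)\,w(\tau+\varepsilon z)\,dz .
\]
This defines a regular potential $V_\varepsilon\in\mathcal C$, with
$V_\varepsilon'\to V'$ and $0\le V_\varepsilon'\le V'+\varepsilon$. Fix
$V_\varepsilon(1)=V(1)$. The $V_\varepsilon$ are increasing, converge locally
uniformly to the confining potential $V$, and obey $|V_\varepsilon|\le C/r$
for $r<1$. The levels and the WFOs therefore converge, and
(\ref{main})--(\ref{Pb}) pass to the limit.

For a regular potential we choose the additive constant so that
\[ V(r)=\sigma r-\int_0^\infty w(\tau)e^{-\tau r}d\tau . \]
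The density $U=u_n^2$ satisfies $U'''=4(V-E_n)U'+2V'U$, with $U(0)=U'(0)=0$
and $U''(0)=2F_n$. Its Laplace transform
\[ G_n(s)=\int_0^\infty e^{-sr}u_n^2\,dr \]
is positive and decreasing, with $G_n(0)=1$ and $s^3G_n\to2F_n$ as
$s\to\infty$. Transforming the equation for $U$ gives the hypervirial relation
$T_{E_n}G_n=2F_n$, where
\begin{align}
T_E\gamma&=4\sigma s\,\gamma'+(s^3+4Es+2\sigma)\,\gamma+W\gamma ,\label{T}\\
(W\gamma)(s)&=2\int_s^\infty(t+s)\,w(t-s)\,\gamma(t)\,dt .\nonumber
\end{align}
At $s=0$ this is the familiar identity $F_n=\langle V'\rangle_n$. Since
$T_{E'}-T_E=4(E'-E)s$, we have for any $E$
\begin{equation}\label{TG}
T_EG_n=2F_n+4(E-E_n)\,s\,G_n .
\end{equation}
From now on $E\ge E_1$, so that $T_EG_1>0$.

We need bounded solutions of $T_E\gamma=g$ on $[0,\infty)$, for continuous
sources with $|g|\le C(1+s)$. The homogeneous solution of the differential
part of (\ref{T}) is $s^{-1/2}e^{-\Phi}$, with $\Phi=(s^3/12+Es)/\sigma$, and
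it is unbounded. The differential part thus has the unique bounded inverse
\[
(Jg)(s)=\frac1{2\sigma}\int_0^1e^{\Phi(sz^2)-\Phi(s)}\,g(sz^2)\,dz ,
\]
and the equation becomes $\gamma+JW\gamma=Jg$.

The operator $J$ is positive and $J1\sim s^{-3}$ at large $s$. If $\gamma$ is
bounded, then $W\gamma=O(1+s)$ and $W\gamma$ has a locally bounded derivative.
So $JW$ maps bounded sets of continuous functions to locally equicontinuous
sets that are uniformly $O(s^{-2})$, and it is compact. Since $W$ gains one
derivative and $J$ loses none, solutions with smooth sources are smooth.

Finally, any solution is $O(s^{-2})$, so $W\gamma\to0$ and
$JW\gamma=o(s^{-3})$. It follows that
\begin{equation}\label{tail}
g\ge0\quad\Longrightarrow\quad
\liminf_{s\to\infty}\ \gamma(s)/G_1(s)\ \ge\ 0 .
\end{equation}

\subsection{Two maximum principles}

\noindent
{\bf (A)} {\em If $T_E\gamma=g$ with $g\ge0$ smooth, then for all $s\ge0$}
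\[ \Psi(s)\equiv\int_s^\infty t\,w(t)\,\gamma(t)\,dt\ \ge\ 0 . \]

Let $\Psi_1>0$ be the same integral for $G_1$, and suppose that $\Psi$ is
negative somewhere. By (\ref{tail}), $-\Psi/\Psi_1$ attains a positive maximum
$B$ at a finite $s_0\ge0$. Set $\tilde\gamma=\gamma+BG_1$ and
$\tilde\Psi=\Psi+B\Psi_1$. Then $T_E\tilde\gamma>0$, $\tilde\Psi\ge0$ and
$\tilde\Psi(s_0)=0$.

If $s_0=0$, the identity
$T_E\tilde\gamma(0)=2\sigma\tilde\gamma(0)+2\tilde\Psi(0)$ gives
$\tilde\gamma(0)>0$. This makes $\tilde\Psi$ negative just to the right of
zero, which is impossible.

If $s_0>0$, the minimum of $\tilde\Psi$ gives $\tilde\gamma(s_0)=0$ and
$\tilde\gamma'(s_0)\le0$. An integration by parts yields
\[
W\tilde\gamma(s_0)=2\int_{s_0}^\infty\tilde\Psi(t)\,\frac{\partial}{\partial t}
\biggl[\Bigl(1+\frac{s_0}{t}\Bigr)\frac{w(t-s_0)}{w(t)}\biggr]dt .
\]
Both factors in the bracket are positive and nonincreasing, the second one
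because $w$ is log-convex. Hence $T_E\tilde\gamma(s_0)\le0$, again a
contradiction. This proves (A).

Applying (A) to $\pm\gamma$ shows that $T_E\gamma=0$ implies $\gamma=0$. By
the Fredholm alternative, $T_E^{-1}$ exists as a bounded map from our sources
to the bounded continuous functions. It is analytic in $E$, by the Neumann
series in $4(E'-E)T_E^{-1}s$. For bounded $f$ we define
\[
N(E)=\bigl[T_E^{-1}\,2\bigr](0),\qquad
\ell_E(f)=-\bigl[T_E^{-1}(sf)\bigr](0).
\]
The source $sf$ vanishes at $s=0$, so $\gamma=T_E^{-1}(sf)$ obeys
$\sigma\gamma(0)+\Psi(0)=0$. Thus (A) gives, for smooth $f$,
\begin{equation}\label{lpos}
f\ge0\quad\Longrightarrow\quad\ell_E(f)\ge0 .
\end{equation}

Inverting (\ref{TG}) and setting $s=0$, we find
\[ F_nN(E)=1+4(E-E_n)\,\ell_E(G_n) . \]
The case $n=1$ shows that $N(E)>0$. We may therefore put
\[ F(E)=\frac1{N(E)},\qquad c_f(E)=\frac{\ell_E(f)}{N(E)} , \]
and the last relation becomes
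\begin{equation}\label{chord}
F_n-F(E)=4(E-E_n)\,c_{G_n}(E) .
\end{equation}
In particular $F(E_n)=F_n$, so $F$ interpolates the squared WFOs.

\medskip\noindent
{\bf (B)} {\em If $f$ is smooth, nonnegative and nonincreasing, then $c_f(E)$
is nonnegative and nonincreasing in $E$.}

\medskip
Nonnegativity follows from (\ref{lpos}). Let
\[ Y_E=T_E^{-1}\bigl(2c_f(E)+sf\bigr) , \]
which vanishes at $s=0$ by the definition of $c_f$. We first show that
$Y_E\ge0$.

Otherwise, by (\ref{tail}), $-Y_E/G_1$ attains a positive maximum $B$ at some
$s_0>0$. Then $\tilde\gamma=Y_E+BG_1$ is nonnegative, $\tilde\gamma(0)=B$, and
at $s_0$ we have $\tilde\gamma=\tilde\gamma'=0$ and $\tilde\gamma''\ge0$. By
(\ref{TG}), the function
\[
Q(s)=\frac{T_E\tilde\gamma(s)-T_E\tilde\gamma(0)}{s}=f+4B(E-E_1)\,G_1
\]
is nonincreasing. On the other hand, (\ref{T}) gives
\[
Q=4\sigma\tilde\gamma'+(s^2+4E)\tilde\gamma
+2\sigma\,\frac{\tilde\gamma-B}{s}
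+2\int_0^\infty\kappa(s,t)\,\tilde\gamma(t)\,dt ,
\]
with
\[
\kappa(s,t)=\begin{cases}
-\,t\,w(t)/s, & t<s,\\[2pt]
\bigl[(t+s)\,w(t-s)-t\,w(t)\bigr]/s, & t>s.
\end{cases}
\]
Clearly $\partial_s\kappa\ge0$ for $t<s$. For $t>s$, $\kappa$ is the slope of
a chord of the function $s\mapsto(t+s)w(t-s)$. That function is convex, its
second derivative being $-2w'(t-s)+(t+s)w''(t-s)\ge0$, so
$\partial_s\kappa\ge0$ there too. The jump of $\kappa$ at $t=s$ does not
contribute to $Q'(s_0)$, because $\tilde\gamma(s_0)=0$. Hence
\[
Q'(s_0)=4\sigma\tilde\gamma''(s_0)+\frac{2\sigma B}{s_0^2}
+2\int_0^\infty\partial_s\kappa(s_0,t)\,\tilde\gamma(t)\,dt\ >\ 0 ,
\]
a contradiction. Thus $Y_E\ge0$.

Now let $E'>E$. Subtracting the equations for $Y_E$ and $Y_{E'}$ gives
\[
T_E(Y_E-Y_{E'})=2\bigl[c_f(E)-c_f(E')\bigr]+4(E'-E)\,s\,Y_{E'} .
\]
We invert $T_E$ and set $s=0$, obtaining
\[
\bigl[c_f(E)-c_f(E')\bigr]N(E)=4(E'-E)\,\ell_E(Y_{E'})\ \ge\ 0 .
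\]
This proves (B).

\subsection{Displacing the potential}

For $a\ge0$ consider $V(r+a)$. It has weight $w(\tau)e^{-a\tau}$ and an
additive constant $\sigma a$, so it is again regular and in $\mathcal C$. We
label its quantities by $a$, keeping the same origin of energy. From (\ref{T})
one finds $T^a_E\gamma=e^{as}\,T_E(e^{-as}\gamma)$, and hence
\[ N(a,E)=\bigl[T_E^{-1}\,2e^{-as}\bigr](0) . \]
This is continuous for $a\ge0$ and continuously differentiable for $a>0$,
with
\[
\partial_aN=2\,\ell_E(e^{-as})=2\,\ell^a_E(1)=q(a,E)\,N,
\qquad q\equiv2\,c^a_{f=1} .
\]
By (B), $q$ is nonincreasing in $E$ for $E\ge E_1(a)$. Furthermore, the
Hellmann--Feynman theorem gives
\[ \frac{dE_n}{da}=\langle V'(r+a)\rangle_n=F_n(a)=\frac1{N(a,E_n(a))} . \]

Define
\[ I_{jk}(a)=\int_{E_j(a)}^{E_k(a)}N(a,E)\,dE . \]
When $I_{jk}$ is differentiated, the two endpoints contribute $+1$ and $-1$
and cancel. So $d\ln I_{jk}/da$ is a weighted average of $q$ over
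$[E_j,E_k]$, and
\[
\frac{d\ln I_{jk}}{da}\ \ge\ q(a,E_k(a))\ \ge\ \frac{d\ln I_{kl}}{da} .
\]
The ratio $I_{kl}/I_{jk}$ is therefore nonincreasing in $a$.

As $a\to\infty$, $V(r+a)-\sigma a$ tends uniformly to $\sigma r$, so
$E_n(a)-\sigma a\to\sigma^{2/3}\zeta_n$. Also $\sigma\le F_n(a)\le V'(a)$,
which tends to $\sigma$. By (\ref{chord}), $F(E)$ lies between $F_l$ and $F_j$
on $[E_j,E_l]$, so $N\to1/\sigma$ uniformly there. Thus $I_{kl}/I_{jk}\to A$,
and at $a=0$ we conclude that
\begin{equation}\label{I}
\int_{E_k}^{E_l}\frac{dE}{F(E)}\ \ge\ A\int_{E_j}^{E_k}\frac{dE}{F(E)} .
\end{equation}

\subsection{Back to the bound states}

It remains to eliminate the interpolating function. Equation (\ref{chord})
shows that $F(E)\ge F_n$ for $E\le E_n$ and $F(E)\le F_n$ for $E\ge E_n$. In
particular $x,y\ge1$. Let
\[ p=\frac{F_j-F_k}{E_k-E_j}=4\,c_{G_k}(E_j) . \]
By (B) with $f=G_k$, we have $4c_{G_k}(E)\le p$ for $E\ge E_j$. Inserting this
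in (\ref{chord}) gives
\begin{align}
F(E)&\le F_k+p\,(E_k-E), && E_j\le E\le E_k,\label{up}\\
F(E)&\ge\max\{F_k-p\,(E-E_k),\ F_l\}, && E_k\le E\le E_l.\label{low}
\end{align}
If $p=0$, then $F$ is constant on $[E_j,E_l]$. In that case $x=y=1$,
(\ref{main}) is trivial, and (\ref{I}) reads $\rho\ge A$, which is (\ref{xb}).

Let then $p>0$, and note that $p\,(E_l-E_k)/F_l=\rho\,y(x-1)$. Setting $E=E_l$
in (\ref{low}) we get
\[ \rho\,y(x-1)\ \ge\ y-1 . \]
This says that the straight line in (\ref{low}) reaches the value $F_l$ inside
the interval. Integrating the reciprocals of (\ref{up}) and (\ref{low}), we
find
\[
p\,I_{jk}\ge\ln x,\qquad p\,I_{kl}\le\ln y+\rho\,y(x-1)-(y-1) .
\]
Together with (\ref{I}), the last two displays prove (\ref{main}).

To obtain (\ref{xb}), divide (\ref{main}) by $y$ and put $z=x^A/y$. If
$z\le1$, then $\rho(x-1)\ge1-1/y\ge1-x^{-A}$. If $z>1$, then
\[ \rho(x-1)\ \ge\ 1+x^{-A}(z\ln z-z)\ \ge\ 1-x^{-A} . \]
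Finally, substituting $x=P/y$ in (\ref{main}) gives
\[ \rho P+1-A\ln P\ \ge\ (1+\rho)\,y-(1+A)\ln y . \]
The right-hand side is smallest at $y=(1+A)/(1+\rho)$, which yields
(\ref{Pb}). This completes the proof.

\subsection{Discussion}

Inequality (\ref{I}) is an exact counterpart of the semiclassical formula
$F_n\propto\sqrt{E_n-V(0)}\;dE_n/dn$ \cite{QR}. In that language, which was
not used in the proof, it says that the momentum at the origin grows with $n$
at most as fast as in a linear potential. Levels that crowd together faster
than the Airy zeros must then be accompanied by falling WFOs.

Some ingredients are known from other contexts. Hypervirial identities go back
to Ref.~\cite{Hir}. The use of log-convexity in (A) is in the spirit of
Kaluza's theorem on reciprocal power series \cite{Kal}. The dependence of the
ground-state energy on the position of the boundary was studied for concave
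potentials in Ref.~\cite{Koch}.

As an illustration, the Cornell masses and WFOs tabulated in Ref.~\cite{DS}
give $x=2.48$, $y=1.33$ and $\rho=0.59$ for the three lowest states. The two
sides of (\ref{main}) are then $1.17$ and $0.79$.

\section{Numerical results}

All the numbers below follow from the closed formulas of the previous
sections, with these inputs:

\medskip\noindent
{\bf 1)} The measured masses $M_{1,2,3,4}=9.4603$, $10.0233$, $10.3552$ and
$10.5794$ GeV, which we identify with the levels of the potential. We also use
the widths $\Gamma_{1,2,3}=1.340(18)$, $0.612(11)$ and $0.443(8)$ keV. Both
sets are those of Ref.~\cite{DS}.

\medskip\noindent
{\bf 2)} The Airy zeros $\zeta_{1,2,3,4}=2.33811$, $4.08795$, $5.52056$ and
$6.78671$.

\medskip\noindent
{\bf 3)} The values $m_b=4.7$ GeV and $\epsilon_3(2m_b)=4.2$ of
Ref.~\cite{DS}, with $\alpha_s(2m_b)=0.18$. They give $K=2.47$, and are needed
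only to convert bounds on WFOs into bounds on $\Delta_{nr}$ or $\epsilon_3$.

\medskip
For the three states below the $B\bar B$ threshold, $\rho=0.58952$ and
$A=0.81871$. Since $\varphi_A(1.43)=0.5904>\rho$, Eq.~(\ref{xb}) gives
$x>1.43$, and hence $P>1.43$. The left-hand side of (\ref{Pb}) is increasing
for $P>A/\rho=1.39$. At $P=1.75$ it equals $0.5735$, while the right-hand side
is $0.5737$. Therefore
\begin{equation}\label{num1}
F_1/F_2>1.43,\qquad F_1/F_3>1.75 .
\end{equation}
For the $2S$, $3S$ and $4S$ states, $\rho=0.6755$ and $A=0.8838$. Here
$\varphi_A(1.32)=0.6800>\rho$, so that
\begin{equation}\label{num2}
F_2/F_3>1.32 .
\end{equation}

\begin{table}[hbt]
\caption{Bounds on $F_n/F_r$ and $\Delta_{nr}$, valid for every potential in
$\mathcal C$ that reproduces the masses in the second column. The last two
columns give the corresponding limit from Martin's theorem and the values of
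Ref.~\cite{DS}, with their signs restored, for the Buchm\"uller--Tye, Cornell
and Cornell-modified potentials. The experimental error on each
$\Delta_{nr}$ is at most about $3\%$.}
\begin{center}
\begin{tabular}{cccccc}
\hline
$nr$ & Masses & $F_n/F_r$ & $\Delta_{nr}$ & Martin & Ref.~\cite{DS} (\%)\\
\hline
12 & $1S,2S,3S$ & $>1.43$ & $<18\%$ & $<69\%$ & $-15,\ -30,\ -14$\\
13 & $1S,2S,3S$ & $>1.75$ & $<18\%$ & -- & $-20,\ -36,\ -12$\\
23 & $2S,3S,4S$ & $>1.32$ & $<-11\%$ & -- & $-9,\ -10,\ -1$\\
\hline
\end{tabular}
\end{center}
\end{table}

The resulting limits on $\Delta_{nr}$ are shown in Table~1. They have three
consequences.

First, the states below threshold bound the gluonic parameter. If
$\Delta_{13}=0$, Eqs.~(\ref{test}), (\ref{K}) and (\ref{num1}) give
\[
\delta_{13}<0.73\pm0.04,\qquad \epsilon_3(2m_b)<10.3\pm0.9 ,
\]
where the errors are experimental. Martin's theorem with $\Delta_{12}=0$ gives
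only $\epsilon_3(2m_b)<38$. Our limit becomes $8$ if one imposes
$\Delta_{12}=\Delta_{23}=0$ instead, the difference being of higher order in
$v^2$. Allowing $\Delta_{13}=\pm10\%$ shifts it by about $4$. It is compatible
with the quenched lattice value $\epsilon_3(m_b)\simeq4.8$ \cite{Lat}.

Second, the one per cent agreement for the $2S/3S$ ratio requires a high $4S$
level. Indeed, $|\Delta_{23}|\le1\%$ needs $F_2/F_3\le1.188$. By (\ref{xb})
this forces $\rho\ge0.751$, that is, $M_4\ge10.604$ GeV, which is $25$ MeV
above the measured mass. The $\Upsilon(4S)$ lies just above threshold, so
coupled channels could be responsible for such a shift, and the last row of
Table~1 must be read with this in mind.

The Cornell-modified entries of Ref.~\cite{DS} can also be tested on their
own. Their $2S$, $3S$ and $4S$ values give $x=1.19245$, $y=1.04043$ and
$\rho=0.7760$. The left-hand side of (\ref{main}) is then $0.1554$ and the
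right-hand side is $0.1564$, so no potential in $\mathcal C$ reproduces them.
The violation is small, and we cannot tell whether it comes from the singular
$-c'/r^2$ term or from numerical error.

Third, our inequalities do not single out the $\Upsilon(1S)$. Setting
$\Delta_{12}=\Delta_{23}=0$ with $K=2.47$ gives $x=1.690$ and $y=1.176$, for
which (\ref{main}) reads $0.478\ge0.443$ and is satisfied. This does not prove
that all three states are strongly coupled. Note, though, that the smallness
of $|\Delta_{23}|$ need not signal a change of regime. With the
Buchm\"uller--Tye WFOs and quark mass quoted in Ref.~\cite{DS}, $\Delta_{12}$,
$\Delta_{13}$ and $\Delta_{23}$ vanish at $K=0.81$, $0.85$ and $0.84$,
respectively. For that potential a single change of $K$ removes all three
discrepancies.

\section{Conclusions}

We have proved a parameter-free inequality between the spacings and the WFOs
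of any three $S$ levels, valid throughout the class (\ref{class}) and saturated
by the linear potential. Within this class it strengthens Martin's ordering of
the two lowest WFOs to a quantitative bound for all radial excitations.

For bottomonium, the measured masses thereby replace a choice of potential in
the electronic width test of Ref.~\cite{DS}. The potential-independent upper
limit on $\epsilon_3$ improves by a factor of almost four. Agreement of the
$2S/3S$ ratio at the per cent level, with the value of $\epsilon_3$ used there,
requires a $4S$ level at least $25$ MeV above the observed resonance.

The bounds are one-sided, and the limits (\ref{num1}) and (\ref{num2}) are not
claimed to be the best possible. They are exact for the leading-order
Hamiltonian, while their application to widths inherits the
${\cal O}(v^2)$ uncertainty of Eq.~(\ref{test}). Extending them to the full
$1/m_b^2$ Hamiltonian would be the natural next step towards deciding the
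nature of the $\Upsilon(1S)$ from its leptonic width.

\end{document}
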